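\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\add}{add}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\sC}{\underline{\mathcal C}}
\newcommand{\modR}{\mathrm{mod}\,R}
\newcommand{\modsC}{\mathrm{mod}\,\underline{\mathcal C}}
\newcommand{\ModsC}{\mathrm{Mod}\,\underline{\mathcal C}}

\title{\bf Dimension shifting and modules of G-dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

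\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a henselian local ring, and let $\cC$ be a resolving subcategory of $\modR$ of finite type whose modules satisfy $\Ext^{>0}_R(X,R)=0$. Yoshino proved that these modules have G-dimension zero and that the functor category $\modsC$ is Frobenius. We obtain both assertions from the pigeonhole principle by dimension shifting. The proof needs neither the Krull--Schmidt theorem nor periodicity of syzygies, and it works over every commutative Noetherian ring.

\vspace{6pt}
\noindent
{\bf Math Subject Classification 2020}: 13C60, 13D07, 18A25
\end{abstract}

\section{Introduction}

Throughout, $R$ is a commutative Noetherian ring and $\modR$ is the category of its finitely generated modules. We consider the two full subcategories
\begin{align*}
\cH&=\{X\in\modR \mid \Ext^i_R(X,R)=0 \text{ for all } i>0\},\\
\cG&=\{X\in\cH \mid \Ext^i_R(\Tr X,R)=0 \text{ for all } i>0\}.
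\end{align*}
The objects of $\cG$ are the modules of G-dimension zero of Auslander and Bridger \cite{AB}. The inclusion $\cG\subseteq\cH$ can be strict \cite{JS}. However, Yoshino \cite[Theorem 5.5]{Y} proved that if $R$ is henselian local and $\cC\subseteq\cH$ is a resolving subcategory of finite type, then $\cC\subseteq\cG$ and $\modsC$ is a Frobenius category. Here $\modsC$ consists of the finitely presented contravariant functors on the stable category of $\cC$.

Our purpose is to give a short and self-contained proof of this theorem. The idea is as follows. By the pigeonhole principle, some syzygy of a given $X\in\cC$ is built from the same indecomposable modules as infinitely many later syzygies. The objects
\[
\Ext^i_R(\Tr X,R)\qquad\text{and}\qquad \Ext^i_R(-,X)|_{\sC}
\]
do not change when $(X,i)$ is replaced by $(\Omega X,i+1)$. For fixed $i$ and a high syzygy in place of $X$, the first is zero and the second is representable. Comparing the two syzygies, we find that for $X$ itself the first is zero and the second is projective. These two facts give the two halves of the theorem.

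Yoshino's proof uses Auslander--Reiten sequences, injective hulls and a count of simple functors. His results were extended to abelian categories by Beligiannis \cite[\S5]{B} and by Matsui and Takahashi \cite{MT}. Elementary proofs of $\cG=\cH$ under finiteness conditions are due to Ringel and Zhang \cite[Theorem 1.3]{RZ} for artin algebras, and to Zhao \cite[Corollary 4.5]{Z} for Krull--Schmidt abelian categories. The inclusion $\cC\subseteq\cG$ also follows from the much deeper classification of Mifune and Tanigawa \cite[Theorem 3.2]{MiT}. None of these results is used below.

In \S2 we fix notation and prove two standard lemmas. In \S3 we prove Yoshino's theorem as Theorem \ref{main}, without assuming that $R$ is henselian or local, or that $\cC$ is closed under extensions. Remarks \ref{credit} and \ref{compare} say what is borrowed from earlier work and what is saved.

\section{Preliminaries and notation}

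As in \cite{Y}, a \emph{subcategory} of $\modR$ is understood to be full, to contain the projective modules, and to be closed under isomorphisms, finite direct sums and direct summands.

For an object $A$ of an additive category, $\add A$ denotes the class of direct summands of finite direct sums of copies of $A$. An additive functor $T$ sends $\add A$ into $\add T(A)$.

Put $(-)^*=\Hom_R(-,R)$. Projective resolutions have finitely generated terms and need not be minimal. Given a projective resolution $P_\bullet$ of $X$, we set
\[
\Omega^nX=\Coker(P_{n+1}\to P_n),\qquad \Tr X=\Coker(P_0^*\to P_1^*).
\]
For $i>0$, the module $\Ext^i_R(\Tr X,R)$ is independent of the resolution and is an additive functor of $X$.

Let $P(W,X)\subseteq\Hom_R(W,X)$ consist of the maps that factor through a projective module, and let $\sHom_R(W,X)$ be the quotient. The stable category $\sC$ of a subcategory $\cC$ has the objects of $\cC$ and these quotients as morphism groups. We write $\ModsC$ for the abelian category of contravariant additive functors from $\sC$ to abelian groups. Its full subcategory $\modsC$ consists of the cokernels of morphisms between representable functors.

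\begin{defn}
A subcategory of $\modR$ is \emph{resolving} if it is closed under extensions and kernels of epimorphisms. It is \emph{of finite type} if it contains only finitely many indecomposable modules up to isomorphism. An abelian category is \emph{Frobenius} if it has enough projectives and enough injectives, and these two classes coincide.
\end{defn}

Since $R$ is Noetherian, every module in a subcategory $\cC$ is a finite direct sum of indecomposable modules in $\cC$. We never need this decomposition to be unique.

\begin{notation}
For a fixed subcategory $\cC$ and $X\in\cC$, define objects of $\ModsC$ by
\[
E^0(X)=\sHom_R(-,X)|_{\sC},\qquad E^i(X)=\Ext^i_R(-,X)|_{\sC}\quad(i>0).
\]
Each $E^i$ is additive in $X$, and the $E^0(X)$ are the representable functors.
\end{notation}

\begin{lemma}\label{les}
An exact sequence $0\to K\to Y\to Z\to0$ with terms in $\cC$ induces an exact sequence
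\[
E^0(K)\to E^0(Y)\to E^0(Z)\to E^1(K)\to E^1(Y)\to E^1(Z)\to E^2(K)\to\cdots.
\]
\end{lemma}

\begin{proof}
Maps from projective modules to $Z$ lift to $Y$, so $P(W,Y)\to P(W,Z)$ is surjective for every $W$. Hence the long exact sequence of $\Ext_R(W,-)$ remains exact at the displayed places when $\Hom$ is replaced by $\sHom$.
\end{proof}

\begin{lemma}\label{abelian}
If $\cC$ is of finite type, then $\modsC$ is an abelian subcategory of $\ModsC$ with enough projectives. Its projective objects are the direct summands of representable functors.
\end{lemma}

\begin{proof}
Write $\cC=\add M$, and let $G$ be a subfunctor of some $E^0(X)$. Then $G(M)$ is an $R$-submodule of $\sHom_R(M,X)$, so it has finitely many generators. They define a morphism $E^0(M^r)\to G$ that is surjective at $M$, hence on all of $\add M$. It follows that $\modsC$ consists of all quotients of representable functors, and that it is closed under subobjects and quotients in $\ModsC$. Finally, representable functors are projective by Yoneda's lemma.
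\end{proof}

\section{Subcategories of $\cH$ of finite type}

The following theorem contains \cite[Theorem 5.5]{Y}, which is the case where $R$ is henselian local and $\cC$ is resolving.

\begin{thm}\label{main}
Let $R$ be a commutative Noetherian ring and $\cC$ a subcategory of $\modR$. Assume that
\begin{itemize}
\item[$(1)$] $\cC$ is closed under kernels of epimorphisms,
\item[$(2)$] $\cC\subseteq\cH$,
\item[$(3)$] $\cC$ is of finite type.
\end{itemize}
Then $\cC\subseteq\cG$, and $\modsC$ is a Frobenius category.
\end{thm}

We keep these assumptions until the end of the proof. For each $X\in\cC$ fix a projective resolution $P_\bullet$. By (1), all the syzygies $\Omega^nX$ lie in $\cC$.

\begin{lemma}\label{pigeon}
For each $X\in\cC$ there is an integer $a\ge0$ such that $\Omega^aX\in\add\Omega^bX$ for infinitely many $b$.
\end{lemma}

\begin{proof}
Decompose each $\Omega^nX$ into indecomposable modules, and let $S_n$ be the set of isomorphism classes that occur. The $S_n$ are subsets of one finite set, so some $S_a$ equals $S_b$ for infinitely many $b$.
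\end{proof}

We now prove the theorem in three steps. In the first two, $X\in\cC$ is arbitrary and $a$ is given by Lemma \ref{pigeon}.

\begin{itemize}
\item[] (Step 1) The module $X$ belongs to $\cG$.
\end{itemize}

\begin{proof}
Since $X\in\cH$, for every $n\ge0$ the sequence
\[
P_0^*\to P_1^*\to\cdots\to P_{n+1}^*\to\Tr\Omega^nX\to0
\]
is exact. It is thus the beginning of a projective resolution of $\Tr\Omega^nX$, whose $n$th syzygy is $\Tr X$. Its dual $P_{n+1}\to\cdots\to P_0$ is exact, so
\[
\Ext^j_R(\Tr\Omega^nX,R)=0\qquad(1\le j\le n).
\]
Given $i>0$, choose $b\ge a+i$ with $\Omega^aX\in\add\Omega^bX$. Then
\[
\Ext^i_R(\Tr X,R)\cong\Ext^{a+i}_R(\Tr\Omega^aX,R)\in\add\Ext^{a+i}_R(\Tr\Omega^bX,R)=0.\qedhere
\]
\end{proof}

\begin{itemize}
\item[] (Step 2) The functor $E^1(X)$ is a projective object of $\modsC$.
\end{itemize}

\begin{proof}
Since $\cC\subseteq\cH$, we have $E^i(P)=0$ for every projective module $P$ and every $i\ge0$. Lemma \ref{les}, applied to $0\to\Omega^{n+1}X\to P_n\to\Omega^nX\to0$, therefore gives
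\begin{equation}\tag{$*$}\label{shift}
E^i(\Omega^nX)\cong E^{i+1}(\Omega^{n+1}X)\qquad(i,n\ge0).
\end{equation}
Choose $b>a$ with $\Omega^aX\in\add\Omega^bX$. Then
\[
E^1(X)\cong E^{a+1}(\Omega^aX)\in\add E^{a+1}(\Omega^bX)=\add E^0(\Omega^{b-a-1}X).
\]
So $E^1(X)$ is a direct summand of a representable functor.
\end{proof}

\begin{itemize}
\item[] (Step 3) The category $\modsC$ is Frobenius.
\end{itemize}

\begin{proof}
By Lemma \ref{abelian}, it is abelian with enough projectives. Let $F\in\modsC$. By Yoneda's lemma, $F$ is the cokernel of $E^0(f)$ for some $f\colon Y\to Z$ in $\cC$. After adding a free summand to $Y$ we may assume that $f$ is surjective, and then its kernel $K$ lies in $\cC$. Lemma \ref{les} gives exact sequences
\[
E^0(K)\to E^0(Y)\to E^0(Z)\to F\to0,\qquad 0\to F\to E^1(K).
\]
The first is the beginning of a projective resolution. So for $X\in\cC$, Yoneda's lemma identifies $\Ext^1_{\modsC}(F,E^1(X))$ with the homology of
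\[
\Ext^1_R(Z,X)\to\Ext^1_R(Y,X)\to\Ext^1_R(K,X),
\]
which is zero. As $F$ is arbitrary, every $E^1(X)$ is injective in $\modsC$.

By \eqref{shift} we have $E^0(X)\cong E^1(\Omega X)$, so all projective objects are injective. The embedding $F\to E^1(K)$ shows that there are enough injectives. If $F$ is injective, this embedding splits, and $F$ is projective by Step 2.
\end{proof}

This completes the proof of Theorem \ref{main}. The long exact sequence of $\Ext_R(-,R)$ shows that $\cH$ is closed under kernels of epimorphisms, so we obtain the following.

\begin{cor}
If $\cH$ is of finite type, then $\cG=\cH$.
\end{cor}

\begin{rem}\label{credit}
The ingredients above have the following origins.

Lemmas \ref{les} and \ref{abelian} are standard; see \cite[Lemma 2.7, Proposition 3.3]{Y} and \cite[Proposition 2.7]{MT}. Dispensing with closure under extensions follows \cite{MT}. Combining dimension shifting with a repetition among syzygies is an old device, which goes back to the ultimately closed resolutions of Jans \cite{J}; see also \cite{AR}.

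The formulas for the transpose in Step 1 belong to the theory of \cite{AB}, and a form of them appears in the proof of \cite[Theorem 5.2]{Y}. The argument closest to Step 1 is Zhao's \cite[Theorem 4.4, Corollary 4.5]{Z}. He shows that the descending chain of categories of $n$-torsionfree objects stabilizes, and then passes from a high syzygy back to the module by approximation sequences.

Step 3 is essentially Yoshino's argument; see \cite[Lemma 3.6]{Y} and the second step in the proof of \cite[Theorem 5.5]{Y}. The statement of our Step 2 is the third step of that proof, where it is obtained from Auslander--Reiten sequences, the finite length of $\Ext^1$, and a count of indecomposable injective functors.

What we believe to be new is the proof of Step 2, together with the observation that the same shift gives Step 1, so that Lemma \ref{pigeon} yields the whole theorem.
\end{rem}

\begin{rem}\label{compare}
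The shortest earlier route to the full theorem that we know combines the method of \cite[\S\S2--3]{RZ}, carried over to henselian local rings, with a criterion of Yoshino. It has four parts.
\begin{itemize}
\item[(a)] Using the Krull--Schmidt theorem, projective covers and minimal left approximations, one proves that $\Omega$ preserves indecomposability of nonprojective modules in $\cH$ and is injective on their isomorphism classes.
\item[(b)] By finiteness, $\Omega$ permutes the nonprojective indecomposables of $\cC$. Hence they are periodic, and $\cC$ is closed under cosyzygies.
\item[(c)] One splices the periodic resolutions into complete resolutions and deduces $\cC\subseteq\cG$.
\item[(d)] One proves that closure under cosyzygies makes $\modsC$ Frobenius; see \cite[Theorems 3.5 and 3.7]{Y} and \cite[Theorem 1.3]{MT}.
\end{itemize}
The main lemma on this route is (a), and it has no counterpart in our proof. We prove no injectivity, fullness or faithfulness of $\Omega$, and we construct no cosyzygy or complete resolution. Lemma \ref{pigeon} replaces (b), Step 1 replaces (c), and Steps 2 and 3 with the lemmas of \S2 replace (d). The henselian hypothesis disappears together with (a).
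\end{rem}

\end{document}
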